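\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\cond}{\,|\,}
\def\Pr{\mathrm{P}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Wcal}{\mathcal{W}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Short Achievability Proof for the $K$-user Broadcast Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate region of He, Yang and Piantanida for the $K$-user memoryless Broadcast
Channel~(BC) with state feedback is revisited. We give a short, self-contained proof
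that it is achievable. The transmitter samples the auxiliary random variables from
their prescribed law by means of shared exponential variables, and each receiver
repeats the sampling with its posterior law. Messages and side information are
recovered by the same rule and analyzed by the same estimate, which rests on one
elementary integral and the law of large numbers. The proof uses no typical sets, no
compression rates, and no covering, packing or Markov lemma. It includes the cases of
equality in the constraints, and it extends to continuous alphabets with a power
constraint.
\end{abstract}

\section{Introduction}

In a mobile downlink, Channel State Information at the Transmitter~(CSIT) often
arrives after the channel has changed. Such information still tells the transmitter
what each receiver has overheard, so that later transmissions can serve several users
at once. The resulting gains were established for the erasure BC~(EBC)
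in~\cite{wang,gatzianas} and for the fading Gaussian BC~(GBC) in~\cite{mat}.

For general channels, Shayevitz and Wigger obtained a two-user inner bound~\cite{sw}.
He, Yang and Piantanida then gave a region for any number of users
\cite[Theorem~1]{hyp}, which is the subject of this paper. Their scheme has $K$
phases. Overheard signals are compressed, conveyed in later phases by the joint
source-channel code of Tuncel~\cite{tuncel} (see~\cite{ntg} for its lossy version),
and decoded backward. The analysis uses typical sequences and the covering and packing
lemmas~\cite{egk}, and it refers to~\cite{tuncel} for the error analysis of the
central decoding step. We know of no later proof of this theorem.

A different approach to achievability originates in the Poisson functional
representation of Li and El~Gamal~\cite{sfrl} and the Poisson matching lemma of Li and
Anantharam~\cite{pml}. There, the encoder and the decoder sample from two different
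laws with the same randomness. Sampling a channel word together with a message or a
source description appears in \cite[Proposition~1 and Theorem~4]{pml}. Rowan, Phan and
Khisti added side information at the decoders \cite[Theorem~2]{rpk}, and their
single-hop construction is the closest to the step that we iterate. General theorems
for acyclic networks, due to Lee and Chung~\cite{lc} and to Liu and Li~\cite{ll},
offer a further route, by unfolding the channel in time. Their proofs, however, have to
handle simultaneous nonunique decoding. In~\cite{ll} this takes a generalized matching
lemma and a refinement lemma built on it.

In this work, we keep the phases and the decoding order of~\cite{hyp} and replace the
code by the most elementary form of the sampling method of~\cite{pml}. Neither the
region nor that method is new. Our contribution is the resulting proof, which has the
following features.
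\begin{itemize}
\item The variables of each phase are \emph{exactly} i.i.d.\ with the law in the
  theorem. The encoder cannot fail, and no approximation is carried from one phase to
  the next.
\item The messages are treated as side information from a phase~$0$. The two families
  of constraints in the theorem then become one inequality, and there is one type of
  error event.
\item No coding theorem is invoked. The only lemma is proved in a few lines.
\end{itemize}

Section~\ref{sec:model} gives the model, and Section~\ref{sec:two} explains the idea
for two users. The theorem and its complete proof are in Section~\ref{sec:general}.
Section~\ref{sec:appl} covers the Gaussian and erasure channels, with the quantization
argument placed in the appendix, and Section~\ref{sec:concl} concludes.

\subsubsection*{Notation}
Logarithms are binary. The set of users is $\Kcal\defeq\{1,\ldots,K\}$. Its subsets
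$\Ical$ and $\Jcal$ have sizes $i$ and $j$, whereas $\Ucal$ may have any size. The
symbols $\subset$ and $\supset$ denote strict inclusion. Bold letters are sequences
over one phase. A probability mass function~(pmf) evaluated on sequences is a product,
e.g., $p(\pmb{v}\cond\pmb{c})=\prod_t p(v_t\cond c_t)$. Conditional pmfs given events
of probability zero are fixed arbitrarily.

\section{System Model}\label{sec:model}

The channel is memoryless with transition law $p(y_1,\ldots,y_K\cond x,s)$, and its
states are i.i.d.\ with law $p(s)$. All alphabets are finite until
Section~\ref{sec:appl}. The messages $M_k\in\Mcal_k$, $k\in\Kcal$, are uniform and are
independent of each other and of the states. In a code of length $n$,
\begin{itemize}
\item the input $X_t$ is a function of $(M_1,\ldots,M_K)$ and $(S_1,\ldots,S_{t-1})$;
\item receiver~$k$ estimates $M_k$ from its $n$ outputs and the $n$ states.
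\end{itemize}
A tuple $(R_1,\ldots,R_K)\in\mathbb{R}_+^K$ is achievable if, for every $\epsilon>0$
and all large $n$, some code has $\frac1n\log|\Mcal_k|\ge R_k-\epsilon$ and error
probability at most $\epsilon$ for every $k$.\footnote{This is the usual convention,
under which the set of achievable tuples is closed. The non-strict rate bounds
of~\cite{hyp} have to be read in this way even for $K=1$.}

\section{The Two-User Case}\label{sec:two}

This section is informal and is not used in the proof. We leave the state and the
time-sharing variable out of the notation. In phase~1, the transmitter sends the
messages through $V_1$ and $V_2$. It then forms a description $\hat Y$ of what was
overheard, and conveys it in phase~2 through $V_{12}$. If the phases take fractions
$\alpha_1$ and $\alpha_2$ of the time, the condition in~\cite{hyp} for receiver~$k$ to
recover the description is
\begin{align*}
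  \alpha_1 I(V_1,V_2;\hat Y\cond Y_k^{(1)})\le\alpha_2 I(V_{12};Y_k^{(2)}).
\end{align*}
In terms of entropies, it reads
\begin{align*}
  \alpha_1 H(\hat Y\cond Y_k^{(1)})+\alpha_2 H(V_{12}\cond Y_k^{(2)})
  \le \alpha_1 H(\hat Y\cond V_1,V_2)+\alpha_2 H(V_{12}).
\end{align*}
The right-hand side measures the number of pairs $(\hat{\pmb{y}},\pmb{v}_{12})$ from
which the transmitter may choose. The left-hand side measures the number of pairs that
receiver~$k$ finds plausible afterwards. Comparisons of this kind are familiar
from~\cite{osrb}.

Now put all pairs in a public random order, as in min-wise hashing~\cite{broder}, and
let the transmitter take the first pair of its large set. That pair comes so early
that it is very likely to be the first of the receiver's small set too. Thus every
terminal can use the same rule, each with its own knowledge. The exponential variables
below implement this rule with weights in place of sets.

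\section{The General Case with $K$ Users}\label{sec:general}

A \emph{link} is a pair $e=(i\to\Jcal)$ with $1\le i<j$, or with $i=0$ and $j=1$. It
\emph{enters} phase $j=|\Jcal|$ and is intended for the users in $\Jcal$. Each link
has a random variable~(RV) $V_e$ in phase~$j$ and, if $i\ge1$, an RV $\hat Y_e$ in
phase~$i$. We write $V_k\defeq V_{0\to\{k\}}$, and $V_{\Jcal}$ for the collection of
all $V_{i\to\Jcal}$ with a given $\Jcal$.

The admissible laws are those of~\cite{hyp}. In phase $i\in\Kcal$, the state
$S^{(i)}\sim p(s)$, a time-sharing RV $Q^{(i)}$, and the $V_e$ of the links entering
that phase are mutually independent. Given these, the input and the descriptions are
drawn independently from
\begin{align}
  p(x^{(i)}\cond\{v_{\Ical}\}_{\Ical},q^{(i)})
  \quad\text{and}\quad
  p(\hat y_{i\to\Jcal}\cond\{v_{\Ical}\}_{\Ical\subset\Jcal},s^{(i)},q^{(i)}),
  \quad |\Jcal|>i. \label{eq:law}
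\end{align}
The channel then produces the outputs $Y_k^{(i)}$ from $(X^{(i)},S^{(i)})$.

\begin{theorem}[He, Yang and Piantanida~\cite{hyp}]\label{thm:main}
Fix an admissible law and $\alpha_1,\ldots,\alpha_K\ge0$ with sum $1$. The tuple
$(R_1,\ldots,R_K)$ is achievable if, for all $k\in\Kcal$,
\begin{align}
  R_k\le\alpha_1 I(V_k;Y_k^{(1)},\{\hat Y_{1\to\Ucal}\}_{\Ucal\ni k}
  \cond S^{(1)},Q^{(1)}), \label{eq:rate}
\end{align}
and, for all $1\le i<j\le K$, all $\Jcal$ and all $k\in\Jcal$,
\begin{multline}
  \alpha_i I(\{V_{\Ical}\}_{\Ical\subset\Jcal};\hat Y_{i\to\Jcal}
  \cond Y_k^{(i)},S^{(i)},Q^{(i)})\\
  \le\alpha_j I(V_{i\to\Jcal};Y_k^{(j)},\{\hat Y_{j\to\Ucal}\}_{\Ucal\supset\Jcal}
  \cond S^{(j)},Q^{(j)}). \label{eq:link}
\end{multline}
\end{theorem}

We first describe the sampling rule. A \emph{table} on a finite set $\Wcal$ is a
family $T=\{T(w)\}_{w\in\Wcal}$ of independent exponential RVs of mean $1$. For a pmf
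$\pi$ on $\Wcal$, let
\begin{align*}
  T[\pi]\defeq\argmin_{w:\,\pi(w)>0}\frac{T(w)}{\pi(w)},
\end{align*}
with ties broken in a fixed order. The next lemma is the finite case of the Poisson
matching lemma~\cite{pml}. The calculation also underlies the collision formula
of~\cite{mj}.

\begin{lemma}\label{lem:race}
Let $\pi,\rho$ be pmfs on $\Wcal$ and let $\pi(w)>0$. Then
\begin{align*}
  \Pr(T[\pi]=w)=\pi(w)\quad\text{and}\quad
  \Pr(T[\rho]\ne w\cond T[\pi]=w)\le\frac{\pi(w)}{\pi(w)+\rho(w)}.
\end{align*}
\end{lemma}
\begin{proof}
For any function $r\ge0$ on $\Wcal$ with $r(w)=1$,
\begin{align*}
  \Pr\bigl(T(u)\ge r(u)T(w)\text{ for all }u\bigr)
  =\int_0^\infty \mathrm{e}^{-t}\prod_{u\ne w}\mathrm{e}^{-r(u)t}\,dt
  =\frac{1}{\sum_u r(u)}.
\end{align*}
Ties have probability zero, so $r=\pi/\pi(w)$ gives the first claim. The second is
trivial if $\rho(w)=0$. Otherwise, take $r=\max\{\pi/\pi(w),\rho/\rho(w)\}$, whose sum
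is at most $1/\pi(w)+1/\rho(w)$. This gives
$\Pr(T[\pi]=T[\rho]=w)\ge\pi(w)\rho(w)/(\pi(w)+\rho(w))$, and it remains to divide by
$\pi(w)$.
\end{proof}

We now prove Theorem~\ref{thm:main}. For a link $e=(i\to\Jcal)$ and a user
$k\in\Jcal$, put
\begin{align*}
  A_e&\defeq(\{V_{\Ical}\}_{\Ical\subset\Jcal},S^{(i)},Q^{(i)}),\\
  B_{e,k}&\defeq(Y_k^{(i)},S^{(i)},Q^{(i)}),\\
  C_{e,k}&\defeq(Y_k^{(j)},\{\hat Y_{j\to\Ucal}\}_{\Ucal\supset\Jcal},S^{(j)},Q^{(j)}),
\end{align*}
where the first two are defined for $i\ge1$. Thus $\hat Y_e$ is drawn from $A_e$,
while $B_{e,k}$ and $C_{e,k}$ are the evidence of receiver~$k$ on $\hat Y_e$ and on
$V_e$, respectively. Define the \emph{gain} and the \emph{cost}
\begin{align*}
  g_{e,k}\defeq\alpha_j I(V_e;C_{e,k}),\qquad
  c_{e,k}\defeq\begin{cases}
    \alpha_i I(A_e;\hat Y_e\cond B_{e,k}), & i\ge1,\\
    R_k, & i=0.
  \end{cases}
\end{align*}
Since $V_e$ is independent of $(S^{(j)},Q^{(j)})$, the hypotheses \eqref{eq:rate}
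and~\eqref{eq:link} say exactly that
\begin{align}
  c_{e,k}\le g_{e,k}\quad\text{for all links $e$ and all $k\in\Jcal$}. \label{eq:cg}
\end{align}
We also record that, by \eqref{eq:law}, almost surely
\begin{align}
  p(\hat y_e\cond A_e,B_{e,k})=p(\hat y_e\cond A_e). \label{eq:markov}
\end{align}

\subsubsection*{\underline{Table Generation}}
Fix $0<\lambda_0<\lambda_1<\cdots<\lambda_K<1$. Let
$|\Mcal_k|=\lfloor2^{\lambda_0nR_k}\rfloor$, and give phase~$j$ the length
$n_j=\lfloor\lambda_j\alpha_jn\rfloor$. The slots left over at the end carry a fixed
symbol. For each link $e=(i\to\Jcal)$, generate a table $T_e$ on the set of all pairs
$(\hat{\pmb{y}},\pmb{v})$, where $\pmb{v}$ consists of $n_j$ values of $V_e$ and
$\hat{\pmb{y}}$ of $n_i$ values of $\hat Y_e$. For $e=(0\to\{k\})$, let
$\hat{\pmb{y}}$ range over $\Mcal_k$ instead. For each phase, generate an i.i.d.\
sequence $\pmb{Q}^{(j)}$ with the law of $Q^{(j)}$. All these objects are independent
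and are known to every terminal.

The transmitter and receiver~$k\in\Jcal$ will read $T_e$ with the respective pmfs
\begin{align}
  \pi_e(\hat{\pmb{y}},\pmb{v})\defeq p(\hat{\pmb{y}}\cond\pmb{A}_e)\,p(\pmb{v}),\qquad
  \rho_{e,k}(\hat{\pmb{y}},\pmb{v})\defeq
  p(\hat{\pmb{y}}\cond\pmb{B}_{e,k})\,p(\pmb{v}\cond\pmb{C}_{e,k}). \label{eq:pmfs}
\end{align}
For $i=0$, the first factor of $\pi_e$ is the point mass at $M_k$, and the first
factor of $\rho_{e,k}$ is $1/|\Mcal_k|$.

\subsubsection*{\underline{Encoding}}
At the start of phase $j=1,\ldots,K$, the transmitter sets
\begin{align*}
  W_e=(\hat{\pmb{Y}}_e,\pmb{V}_e)\defeq T_e[\pi_e]
\end{align*}
for each link $e$ entering that phase. It knows $\pi_e$ because the states of all
earlier phases have been fed back. It then draws $\pmb{X}^{(j)}$ symbol by symbol
according to~\eqref{eq:law} and sends it.

Each table is independent of everything that happens before it is read. By
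Lemma~\ref{lem:race}, the conditional pmf of $W_e$ given this past is the product pmf
$\pi_e$. The sequences therefore have the same joint law as if every symbol had been
drawn from its own kernel with fresh randomness. In particular, \emph{the $n_j$ slots
of phase~$j$ are i.i.d.\ with the admissible law of that phase}.

\subsubsection*{\underline{Decoding}}
For $j=K,\ldots,1$ and each link $e=(i\to\Jcal)$ with $k\in\Jcal$, receiver~$k$
estimates $W_e$ by $T_e[\rho_{e,k}]$. The only sequences in $\rho_{e,k}$ that it does
not observe are the $\hat{\pmb{Y}}_{j\to\Ucal}$ with $\Ucal\supset\Jcal$. It has
already estimated them, since $k\in\Ucal$ and $|\Ucal|>j$, and it uses those
estimates. The last step yields an estimate of $W_{0\to\{k\}}=(M_k,\pmb{V}_k)$. By
induction on the steps, all estimates are correct unless one of the events
\begin{align*}
  \mathcal{E}_{e,k}\defeq\{T_e[\rho_{e,k}]\ne W_e\}
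\end{align*}
occurs, where $\rho_{e,k}$ is from now on formed with the \emph{true} sequences.

\subsubsection*{\underline{Error Analysis}}
Fix $e=(i\to\Jcal)$ and $k\in\Jcal$, and drop these subscripts. Realize the channel
and the input draws by means of independent noise variables. Let $Z$ consist of these
variables, the messages, the states, the time-sharing sequences, and all tables other
than $T$. Then $T$ is independent of $Z$, and $Z$ determines $\pi$. The transmission
depends on $T$ only through $W$, so $(Z,W)$ determines $\rho$. Applying
Lemma~\ref{lem:race} for each value of $(Z,W)$ gives
\begin{align}
  \Pr(\mathcal{E})\le\mathbb{E}\left[\frac{1}{1+2^{L}}\right],\qquad
  L\defeq\log\frac{\rho(W)}{\pi(W)}. \label{eq:bound}
\end{align}
By~\eqref{eq:pmfs}, with $t$ indexing the slots,
\begin{align}
  L=\sum_{t=1}^{n_j}\log\frac{p(V_t\cond C_t)}{p(V_t)}
   -\sum_{t=1}^{n_i}\log\frac{p(\hat Y_t\cond A_t)}{p(\hat Y_t\cond B_t)},
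   \label{eq:L}
\end{align}
where the second sum is replaced by $\log|\Mcal_k|$ if $i=0$. The terms of the first
sum are i.i.d.\ with mean $I(V;C)$. Those of the second are i.i.d.\ with mean
$I(A;\hat Y\cond B)$, by~\eqref{eq:markov}. The law of large numbers and~\eqref{eq:cg}
yield, in probability,
\begin{align*}
  \frac{L}{n}\longrightarrow\lambda_jg-\lambda_ic\ \ge\ (\lambda_j-\lambda_i)\,g .
\end{align*}
If $g>0$, the limit is positive, and \eqref{eq:bound} tends to zero by bounded
convergence.

If $g=0$, then $c=0$ as well. The former means that $n_j=0$ or $p(v\cond C)=p(v)$
almost surely. The latter means that $|\Mcal_k|=1$ when $i=0$, and otherwise that
$n_i=0$ or $p(\hat y\cond B)=p(\hat y\cond A)$ almost surely. Hence $\rho=\pi$ almost
surely, and $\Pr(\mathcal{E})=0$.

The number of pairs $(e,k)$ does not depend on $n$, so the probability that some
receiver errs tends to zero. Fixing values of the tables, the time-sharing sequences
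and the transmitter's noise variables that do at least as well as the average, we
obtain deterministic codes. Their rates tend to $\lambda_0R_k$, and $\lambda_0$ can be
arbitrarily close to $1$. This proves Theorem~\ref{thm:main}. \hfill$\square$

\begin{remark}[Comparison to the original proof]
In~\cite{hyp}, each description has two codebooks and a compression rate. That rate is
bounded below by the covering lemma, bounded above by the analysis of~\cite{tuncel},
and then eliminated. The messages need a separate packing argument. A full version of
that proof must also show that the correct codewords pass the decoder's tests. That
is, descriptions chosen separately must be jointly typical with each other and with
outputs that the transmitter never sees, which is a statement of Markov-lemma type.
Here that question does not arise because the law is exact, and all the other steps
are replaced by~\eqref{eq:bound}.
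\end{remark}

\section{Applications to the Gaussian and Erasure Channels}\label{sec:appl}

The EBC has finite alphabets and is covered by Section~\ref{sec:general}. For the
fading GBC, the theorem is applied in~\cite{hyp} to continuous RVs under a power
constraint. The same proof serves, since only the sets that index the tables need to
be finite. The details are in the appendix.

\begin{corollary}\label{cor:general}
Theorem~\ref{thm:main} holds for standard Borel alphabets whenever the left-hand sides
of~\eqref{eq:link} are finite. Moreover, let $b\ge0$ be a measurable function of the
input with $b(x_0)=0$ for some $x_0$, and let $P>0$. If
$\sum_j\alpha_j\mathbb{E}[b(X^{(j)})]\le P$, the codes can be chosen so that every
input sequence satisfies $\sum_{t=1}^n b(x_t)\le nP$.
\end{corollary}

The fading GBC corresponds to $b(x)=\|x\|^2$ and $x_0=0$. The evaluations of the
region for the two channels in \cite[Section~V]{hyp} use only the statement of the
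theorem, so they need no change.

\section{Conclusion}\label{sec:concl}

We gave a short proof of the $K$-user region of~\cite{hyp} for the BC with state
feedback. Each constraint of the region says that a receiver is no more uncertain
about a pair of sequences after the transmission than the transmitter was before
drawing it. When the pairs are drawn with shared exponential variables, this
comparison and the law of large numbers are enough for reliable decoding.

\appendix[Proof of Corollary~\ref{cor:general}]

Fix $\lambda_0,\ldots,\lambda_K$ as before. Let $V'_e$ and $\hat Y'_e$ be
finite-valued quantizations of $V_e$ and $\hat Y_e$, and let $C'_{e,k}$ be $C_{e,k}$
with its descriptions quantized. For each $(e,k)$, put
\begin{align*}
  g'\defeq\alpha_jI(V';C'),\qquad c'\defeq\alpha_iI(A;\hat Y'\cond B),
\end{align*}
with $c'\defeq R_k$ if $i=0$. By data processing, $g'\le g$ and $c'\le c$. We use the
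standard continuity property of mutual information~\cite{pinsker}: if $\mathcal{F}_m$
and $\mathcal{G}_m$ are increasing $\sigma$-fields whose unions generate $\sigma(V)$
and $\sigma(C)$, then $I(\mathcal{F}_m;\mathcal{G}_m)\uparrow I(V;C)$. Thus
$g'\uparrow g$ along nested finite partitions that generate the Borel sets. Since $c$
is finite and $c\le g$, we can fix the quantizers so that $\lambda_jg'>\lambda_ic'$
for every $(e,k)$ with $g>0$. For the other pairs, $g'=c'=0$.

Run the scheme of Section~\ref{sec:general} with
$W_e=(\hat{\pmb{Y}}'_e,\pmb{V}'_e)$ and
\begin{align*}
  \pi_e=p(\hat{\pmb{y}}'\cond\pmb{A}_e)\,p(\pmb{v}'),\qquad
  \rho_{e,k}=p(\hat{\pmb{y}}'\cond\pmb{B}_{e,k})\,p(\pmb{v}'\cond\pmb{C}'_{e,k}),
\end{align*}
keeping the same convention for $i=0$. There is one extra step. After selecting $W_e$,
the transmitter draws $\pmb{V}_e$ symbol by symbol from the conditional law of $V_e$
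given $V'_e$, using its own noise variables. These unquantized sequences are the ones
used in the inputs and in the sequences $\pmb{A}$. The slots of each phase are then
i.i.d.\ with the admissible law, except that the descriptions are quantized, and
\eqref{eq:markov} holds for $\hat Y'_e$. Each term of~\eqref{eq:L} is integrable,
because $V'$ and $\hat Y'$ are finite-valued and so have finite conditional entropies.
The error analysis therefore applies with $g'$ and $c'$ in place of $g$ and $c$.

For the input constraint, send $x_0$ in the leftover slots. By the law of large
numbers,
\begin{align*}
  \frac1n\sum_{t=1}^nb(X_t)\longrightarrow
  \sum_j\lambda_j\alpha_j\mathbb{E}[b(X^{(j)})]\le\lambda_KP<P
\end{align*}
in probability. Let the transmitter send $x_0$ for the rest of the block as soon as
the next symbol would bring the total above $nP$. This rule is causal, always enforces
the constraint, and alters the transmission with vanishing probability. Fixing the
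randomness as before completes the proof. \hfill$\square$

\end{document}
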